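# Optimal multisecret threshold schemes for all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a multisecret threshold scheme, every set of $k$ out of $n$ users has its own secret. Any $t$ members of the set can recover it, and a coalition of at most $w$ users containing fewer than $t$ members learns nothing about it. Jackson, Martin and O'Keefe proved a lower bound on the share size in 1993. Matching constructions were known only in special cases. We give an explicit linear scheme that meets the bound for all parameters and also uses the least possible randomness. We then find the exact share size and randomness when several thresholds, set sizes and secret lengths must be served together. As in weakly secure multilevel diversity coding, individually protected secrets can serve as each other's keys.

## 1. The problem and the results

Write $[n]=\{1,\dots,n\}$ and $X_J=(X_i)_{i\in J}$. A *committee* is a $k$-subset of $[n]$. A *$w$-secure $(t,k,n)$ scheme* [9] consists of finite random variables: a share $X_i$ for each user $i$, and a secret $S_K$ for each committee $K$. They satisfy:

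* **Recovery.** If $T\subseteq K$ and $|T|=t$, then $X_T$ determines $S_K$.
* **Privacy.** If $|W|\le w$ and $|W\cap K|<t$, then $S_K$ is independent of $X_W$.

Privacy is required for each secret individually, and the secrets need not be mutually independent. All secrets have the same positive entropy, which we take as the unit. The *share size* of user $i$ is $H(X_i)$, and the *randomness* is $H(X_{[n]})$. A scheme is *linear* over a field $\mathbb F$ if all shares and secrets are linear functions of a uniformly random vector over $\mathbb F$.

The range of interest is
$$1\le t\le k\le n,\qquad t-1\le w\le n-k+t-1. \tag{1}$$
A larger $w$ adds no privacy constraint. For $w<t-1$, a single secret can serve all committees and the problem is ordinary ramp secret sharing.

### Previous results

Put
$$\sigma=\binom{w+k-2t+1}{k-t},\qquad \rho=t\sigma+\binom{w+k-2t+1}{k-t+1}.$$
Jackson, Martin and O'Keefe [9] proved that the share size is at least $\sigma$. Farràs, Gracia, Martín and Padró [5] gave an entropy proof and the lower bound $\rho$ on the randomness. Sharing each secret separately costs $\binom{n-1}{k-1}$ symbols per user, whereas $\sigma$ does not depend on $n$.

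Apart from the trivial case $w=t-1$, share size $\sigma$ was known to be attainable in the following cases.

| Parameters | Source |
|---|---|
| $t=1$ (key predistribution) | Blom [2]; Blundo et al. [3] |
| $t=k$ | Jackson, Martin, O'Keefe [9] |
| $t=2$, $w=n-k+1$ | Jackson, Martin, O'Keefe [10] |
| $t=2$, $k=3$ | Barwick, Jackson [1]; another construction in [5] |

To my knowledge the remaining cases were open. They include all parameters with $3\le t<k$ and $w\ge t$.

### New results

**Theorem 1.** Assume (1). Let $q\ge n$ be a prime power and $N=w+k-t+1$. There is an explicit linear $w$-secure $(t,k,n)$ scheme over $\mathbb F_{q^N}$ in which each secret is one field element, each share is $\sigma$ field elements, and the dealer uses $\rho$ random field elements. If $w=n-k+t-1$, the field $\mathbb F_q$ suffices.

Hence the optimal share size is $\sigma$, the optimal randomness is $\rho$, and one scheme attains both.

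The next result treats many kinds of secrets at once. Fix $n$ and $0\le w\le n-1$. A *type* is a pair $\tau=(t,k)$ with $1\le t\le k\le n$ and $t\le w+1$. Let $\mathcal T$ be a nonempty set of types, with positive integer lengths $h_\tau$. A *multilevel scheme* has one share $X_i$ per user, and a secret $S_{\tau,K}$ of entropy $h_\tau$ for every $\tau=(t,k)\in\mathcal T$ and every $k$-set $K$. Each secret satisfies recovery and privacy with its own threshold $t$.

To a type $\tau=(t,k)$ attach the numbers
$$r=k-t,\qquad u=\min(w,\;n-r-1),\qquad N=u+r+1. \tag{2}$$
We add a subscript $\tau$ when needed. Note that $u\ge t-1$ and $\max(k,w+1)\le N\le n$. Define
$$\mathcal A_\tau=\{A:\ [t]\subseteq A\subseteq[N],\ |A|=u+1\},\qquad \mathcal A=\bigcup_{\tau\in\mathcal T}\mathcal A_\tau .$$
For $A\in\mathcal A$ put
$$\mu(A)=\max\{h_\tau: A\in\mathcal A_\tau\},\qquad \ell(A)=\max\{j:[j]\subseteq A\}.$$

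**Theorem 2.** In every multilevel scheme, linear or not, every set $J$ of users satisfies
$$H(X_J)\ \ge\ \sum_{A\in\mathcal A}\min(|J|,\ell(A))\,\mu(A). \tag{3}$$
Over every sufficiently large finite field, one linear scheme attains equality for all $J$, with entropy measured in field elements. In particular, the optimal share size is $\sum_A\mu(A)$ and the optimal randomness is $\sum_A\ell(A)\mu(A)$.

This also decides exactly when it is optimal to encode the types separately (Corollary 9). Earlier work on several thresholds under individual privacy [7, 8, 12] concerns independent secrets shared by the whole set of users.

Finally, an optimal scheme usually needs no keys other than the secrets themselves.

**Theorem 3.** Assume (1) and $w<n-k+t-1$. Over every sufficiently large finite field there is a linear $w$-secure $(t,k,n)$ scheme with share size $\sigma$ in which some $\rho$ of the secrets are mutually independent and determine all the shares.

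### Related ideas and tools

Guo, Tian, Liu and Yeung [8] showed that, under individual privacy, coded symbols of one message can replace the encryption keys of another. They do this for two messages or two groups of messages. We do it for all $\binom nk$ committees at once. Each committee obtains an ordinary threshold sharing, with one secret and $t-1$ keys, but all secrets and keys are coded symbols of the same $\rho$ field elements. In Theorem 3, those elements are themselves secrets.

The reuse is organised by exterior algebra. Wedge products and a general-position subspace of codimension $t-1$ are the tools of Lovász [11] and Füredi [6] for Bollobás-type theorems on pairs of sets. Related linear algebra appears in storage codes [4]. The main new step is the choice of shares, which gives threshold recovery from only $\sigma$ symbols. Our lower bound combines the level-by-level entropy argument of [7, 8] with a lexicographic ordering of the secrets. For a single type it gives the known bounds $\sigma$ and $\rho$.

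## 2. The construction

Let $f_1,f_2,\dots$ be the standard unit vectors. For $B=\{b_1<\dots<b_m\}$ write $f_B=f_{b_1}\wedge\dots\wedge f_{b_m}$. An empty wedge product is $1$. We use two standard facts. The $f_B$ form a basis of the exterior algebra. A wedge product of vectors is nonzero exactly when the vectors are linearly independent.

Fix a type $\tau=(t,k)$, with $r,u,N$ as in (2). The public data include an $M\times n$ matrix $E$ over a finite field $\mathbb F$, with columns $e_1,\dots,e_n$, where $M\ge N$.

A bar denotes truncation to the first $N$ coordinates. It extends to a homomorphism of exterior algebras that deletes each $f_B$ with $B\not\subseteq[N]$. For Theorems 1 and 3 we take $M=N$, and the bars can be ignored.

For $\eta\in\bigwedge^N\mathbb F^N$, let $\langle\eta\rangle$ be its coefficient of $f_{[N]}$. Let $\pi:\mathbb F^N\to\mathbb F^t$ be the projection to the first $t$ coordinates. Put
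$$D=\ker\pi,\qquad C_j=D+\mathbb Ff_j\quad(j\in[t]),\qquad V_K=\operatorname{span}\{\bar e_i:i\in K\}.$$

**Definition.** The matrix $E$ is *$j$-good for $\tau$* if both of the following hold.

* **(G1)** Any $t$ of the vectors $\pi(\bar e_i)$ are linearly independent.
* **(G2)** Whenever $|K|=k$, $|W|=u$ and $|K\cap W|\le t-1$, the only $(\lambda,\nu)\in\mathbb F^K\times\mathbb F^W$ with
$$\sum_{i\in K}\lambda_i\bar e_i=\sum_{i\in W}\nu_i\bar e_i\in C_j \tag{4}$$
is $(0,0)$.

Section 3 constructs such matrices. For now, assume that $E$ is $j$-good.

### Shares

The dealer chooses a uniformly random element
$$\Omega=\sum_{B\subseteq[M],\ |B|=u}z_Bf_B$$
of $\bigwedge^u\mathbb F^M$. For $|A|=u+1$, let $x_{i,A}$ be the coefficient of $f_A$ in $\Omega\wedge e_i$. Explicitly,
$$x_{i,A}=\sum_{b\in A}(-1)^{|\{b'\in A:\,b'>b\}|}\,E_{b,i}\;z_{A\setminus\{b\}}. \tag{5}$$
**User $i$ receives the symbols $x_{i,A}$ for $A\in\mathcal A_\tau$.** The dealer only has to sample the $z_B$ that occur in these symbols.

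### Secrets

Fix a committee $K$. Since $u\le n-k+t-1$, some $W$ as in (G2) exists. Taking $\nu=0$ in (4) shows that $\dim V_K=k$. By (G1), $\pi$ maps $V_K$ onto $\mathbb F^t$. Hence $\dim(V_K\cap D)=r$.

Publicly fix a basis $d_1,\dots,d_r$ of $V_K\cap D$ and a vector $v_K\in V_K$ with $\pi(v_K)=f_j$. Then $v_K,d_1,\dots,d_r$ is a basis of $V_K\cap C_j$. Define
$$\delta_K=d_1\wedge\dots\wedge d_r,\qquad S_K=\langle\bar\Omega\wedge v_K\wedge\delta_K\rangle. \tag{6}$$

**Lemma 4 (recovery).** Any $t$ members of $K$ can compute $S_K$ linearly from their shares.

*Proof.* For $i\in K$ put $y_i=\langle\bar\Omega\wedge\bar e_i\wedge\delta_K\rangle$. Since $\delta_K\in\bigwedge^rD$, it is a public linear combination of the $f_P$ with $P\subseteq[N]\setminus[t]$ and $|P|=r$. For each such $P$,
$$\langle\bar\Omega\wedge\bar e_i\wedge f_P\rangle=\pm x_{i,[N]\setminus P},\qquad [N]\setminus P\in\mathcal A_\tau .$$
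So user $i$ can compute $y_i$ alone.

The linear map $v\mapsto\langle\bar\Omega\wedge v\wedge\delta_K\rangle$ on $V_K$ vanishes on $V_K\cap D$, because $v\wedge\delta_K=0$ there. It therefore equals $v\mapsto g_K\cdot\pi(v)$ for a unique $g_K\in\mathbb F^t$. Thus
$$y_i=g_K\cdot\pi(\bar e_i)\quad(i\in K),\qquad S_K=(g_K)_j .$$
By (G1), any $t$ of the $y_i$ determine $g_K$. ∎

So $(y_i)_{i\in K}$ is a threshold sharing of $S_K$, whose keys are the other $t-1$ coordinates of $g_K$.

**Lemma 5 (privacy).** Suppose $|W|\le w$ and $|W\cap K|<t$. Then $S_K$ is uniform on $\mathbb F$ and independent of the entire tuple $(\Omega\wedge e_i)_{i\in W}$.

*Proof.* The set $W$ lies in a set of size $n-k+t-1$ that meets $K$ in exactly $t-1$ elements. Hence $|W|\le u$, and we may enlarge $W$ to size $u$ while keeping $|W\cap K|\le t-1$.

Let $e_W=\bigwedge_{i\in W}e_i$. By (G2), the $N$ vectors $\bar e_i$ $(i\in W)$, $v_K,d_1,\dots,d_r$ are linearly independent. Therefore
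$$\Delta=\langle\bar e_W\wedge v_K\wedge\delta_K\rangle\ne0 .$$

For $c\in\mathbb F$, the translation $\Omega\mapsto\Omega+c\,e_W$ preserves the uniform distribution. It fixes $\Omega\wedge e_i$ for each $i\in W$, since $e_W\wedge e_i=0$. It adds $c\Delta$ to $S_K$. So, given any value of the tuple, all values of $S_K$ are equally likely. ∎

**Example.** Take $(t,k,w,n)=(2,3,2,4)$ and $e_i=(1,\xi_i,\xi_i^2,\xi_i^3)^{\mathsf T}$ with distinct $\xi_i$. After renaming the five random symbols and absorbing signs, user $i$ holds
$$a_0+a_1\xi_i+z\xi_i^2\qquad\text{and}\qquad b_0+b_1\xi_i+z\xi_i^3 .$$
Write $\prod_{i\in K}(x-\xi_i)=x^3-s_1x^2+s_2x-s_3$. A member of $K$ multiplies its first symbol by $s_1$ and subtracts the second, obtaining
$$(s_1a_0-b_0-s_3z)+(s_1a_1-b_1+s_2z)\,\xi_i .$$
The three members thus hold points on a line. Its slope is the secret and its intercept is the key.

## 3. Good matrices

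**Lemma 6 (explicit matrices).** Let $q\ge n$ be a prime power. For each type there is an explicit $t$-good $N\times n$ matrix over $\mathbb F_{q^N}$. If $N=n$, there is one over $\mathbb F_q$.

*Proof.* Choose distinct $\xi_1,\dots,\xi_n\in\mathbb F_q$ and put $p_i=(1,\xi_i,\dots,\xi_i^{N-1})^{\mathsf T}$. Any $N$ of these vectors are independent. Note that $C_t$ consists of the vectors whose first $t-1$ coordinates vanish.

*The case $N=n$.* Take $e_i=p_i$. Condition (G1) is the nonvanishing of Vandermonde determinants. All $n$ columns are independent, so (4) forces $\lambda$ and $\nu$ to be supported on $K\cap W$ and to agree there. This set has at most $t-1$ elements. The corresponding columns remain independent on their first $t-1$ coordinates. Hence $\lambda=\nu=0$.

*The general case.* Let $\beta_1,\dots,\beta_N$ be a basis of $\mathbb F=\mathbb F_{q^N}$ over $\mathbb F_q$. Set
$$G=\big(\beta_b^{\,q^{a-1}}\big)_{a,b\in[N]},\qquad e_i=Gp_i .$$
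As in Gabidulin's rank-metric codes, we use Moore's classical determinant criterion: if $\gamma_1,\dots,\gamma_c\in\mathbb F$ are independent over $\mathbb F_q$, then the matrix $(\gamma_b^{q^{a-1}})_{a,b\in[c]}$ is invertible. It implies:

$(*)$ *If $U\subseteq\mathbb F_q^N$ is an $\mathbb F_q$-subspace of dimension $c$, then the first $c$ rows of $G$ define an injective map on the $\mathbb F$-span of $U$.*

Indeed, for $y\in\mathbb F_q^N$ the $a$-th coordinate of $Gy$ is $(\sum_b\beta_by_b)^{q^{a-1}}$. Applying the first $c$ rows to a basis of $U$ therefore gives an invertible Moore matrix.

Taking $c=N$ shows that $G$ is invertible. Taking $U$ to be spanned by $t$ of the $p_i$ gives (G1).

For (G2), let $U_K$ and $U_W$ be the $\mathbb F_q$-spans of the $p_i$ indexed by $K$ and $W$. They have dimensions $k$ and $u$. Since $|K\cup W|\ge k+u-(t-1)=N$, their sum is $\mathbb F_q^N$. So $U=U_K\cap U_W$ has dimension $t-1$. The same count over $\mathbb F$ shows that the $\mathbb F$-spans of $U_K$ and $U_W$ intersect exactly in the $\mathbb F$-span of $U$.

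Suppose (4) holds. Since $G$ is invertible, $y=\sum\lambda_ip_i=\sum\nu_ip_i$ lies in the $\mathbb F$-span of $U$. The first $t-1$ coordinates of $Gy$ vanish, so $y=0$ by $(*)$. As $k,u\le N$, this gives $\lambda=\nu=0$. ∎

**Lemma 7 (simultaneously good matrices).** Let $M=\max_{\tau\in\mathcal T}N_\tau$. Over every sufficiently large finite field there is an $M\times n$ matrix that is $j$-good for every $\tau=(t,k)\in\mathcal T$ and every $j\in[t]$, and whose square submatrices are all invertible.

*Proof.* Treat the entries of $E$ as indeterminates. Each minor is a nonzero polynomial, and nonvanishing of the minors implies (G1).

For fixed $\tau,j,K,W$, condition (4) is a homogeneous system of $N+t-1=k+u$ linear equations in $k+u$ unknowns. We show that its determinant is a nonzero polynomial over every field, by giving one $E$ for which the system has only the zero solution.

Choose $(t-1)$-sets $I\subseteq K$ and $I'\subseteq W$, both containing $K\cap W$. Choose a bijection $I\to I'$ fixing $K\cap W$ pointwise. Assign the unit vectors $f_b$ with $b\in[t]\setminus\{j\}$ bijectively to the users in $I$. Give matching users in $I'$ the same vectors.

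The sets $K\setminus I$ and $W\setminus I'$ are disjoint from each other and from $I\cup I'$. Together they contain $N-t+1$ users. Assign to these users, bijectively, the remaining unit vectors of $\mathbb F^N$, which form a basis of $C_j$.

In (4), membership in $C_j$ now forces $\lambda$ to vanish on $I$ and $\nu$ to vanish on $I'$. The remaining terms involve distinct unit vectors, so their coefficients vanish too.

The product of all these determinants and all minors is thus a nonzero polynomial, of degree bounded in terms of $n$. It takes a nonzero value over any field with more elements than its degree. ∎

## 4. The lower bound

**Lemma 8.** In any multilevel scheme, for any distinct users $i_1,\dots,i_j$,
$$H(X_{i_1}\mid X_{i_2},\dots,X_{i_j})\ \ge\ \sum_{A\in\mathcal A:\ \ell(A)\ge j}\mu(A). \tag{7}$$

*Proof.* The requirements are symmetric in the users, so assume $i_a=a$. Assume also $j\le w+1$, since otherwise the sum is empty.

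For each $A\in\mathcal A$, fix a type $\tau=(t,k)$ with $A\in\mathcal A_\tau$ and $h_\tau=\mu(A)$. With the parameters of this type, define
$$K_A=[t]\cup([N]\setminus A),\qquad W_A=A\setminus\{1\},\qquad Y_A=S_{\tau,K_A}.$$
Then $|K_A|=k$, $|W_A|=u\le w$ and $K_A\cap W_A=\{2,\dots,t\}$. Privacy gives
$$H(Y_A\mid X_{W_A})=\mu(A). \tag{8}$$

Order $\mathcal A$ lexicographically: $A\prec A'$ if the least element of their symmetric difference lies in $A'$.

*Claim. If $A\prec A'$, then $X_{W_{A'}}$ determines $Y_A$.*

Let $p\in A'\setminus A$ be that least element, and let $t,u,N$ be the parameters fixed for $A$. Since $[t]\subseteq A$, we have $p>t$, and so $[t]\subseteq A'$.

Suppose $p>N$. Then $N<n$, so $u=w$ by (2). Also $A'\supseteq A\cup\{p\}$, so $|A'|\ge w+2$, which is impossible. Hence $p\le N$ and $p\in K_A$. The $t$ users in $\{2,\dots,t\}\cup\{p\}$ therefore lie in $K_A\cap W_{A'}$. The claim follows from recovery.

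For $1\le a\le w+1$, put $Z_a=(X_2,\dots,X_a)$, with $Z_1$ empty, and $Y^{(a)}=(Y_A:\ell(A)=a)$. If $\ell(A')=a$, then $X_{W_{A'}}$ determines $Z_a$ and every $Y_A$ with $A\prec A'$. The chain rule in the order $\prec$, together with (8), gives
$$H(Y^{(a)}\mid Z_a)\ \ge\ \sum_{\ell(A)=a}\mu(A).$$

If $\ell(A)=a$, the threshold $t$ of $Y_A$ is at most $a$, and $[t]\subseteq K_A$. So $(X_1,Z_a)$ determines $Y^{(a)}$. It follows that
$$H(X_1\mid Z_a)=H(Y^{(a)},X_1\mid Z_a)\ \ge\ \sum_{\ell(A)=a}\mu(A)+H(X_1\mid Z_a,Y^{(a)}). \tag{9}$$

Now let $a\le w$ and $\ell(A)=a$. Then $a+1\notin A$ and $a+1\le w+1\le N$, so $a+1\in K_A$. The users in $\{2,\dots,t\}\cup\{a+1\}$ recover $Y_A$. Thus $Z_{a+1}$ determines $(Z_a,Y^{(a)})$, and the last term of (9) is at least $H(X_1\mid Z_{a+1})$.

Apply this for $a=j,\dots,w$. Then apply (9) for $a=w+1$ and drop its last term. The result is (7). ∎

## 5. Proofs of Theorems 1 and 2

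**Proof of Theorem 2.** The chain rule and Lemma 8 give (3).

For the construction, take a matrix $E$ that is $t$-good for each $(t,k)\in\mathcal T$, as provided by Lemma 7. For each distinct value $u$ among the $u_\tau$, and each $1\le s\le\max_\tau h_\tau$, choose an independent uniform $\Omega^{u,s}\in\bigwedge^u\mathbb F^M$. Denote its coefficients by $z_B^s$.

For each $A\in\mathcal A$ and $s\le\mu(A)$, user $i$ receives the symbol (5) computed from $\Omega^{|A|-1,s}$. The secret $S_{\tau,K}$ consists of the $h_\tau$ symbols (6) computed from $\Omega^{u_\tau,1},\dots,\Omega^{u_\tau,h_\tau}$. Formula (5) does not involve the type, so a symbol needed by several types is stored only once. Each share has $\sum_A\mu(A)$ symbols.

Recovery follows from Lemma 4, since $\mu(A)\ge h_\tau$ for $A\in\mathcal A_\tau$. Privacy follows from Lemma 5 and the independence of the $\Omega^{u,s}$. That lemma allows the coalition all of $\Omega\wedge e_i$, so it covers the symbols stored for other types too.

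We now count the random symbols that occur in the shares. If $z_B^s$ occurs, then $B=A\setminus\{b\}$ and $s\le h_\tau$ for some $\tau=(t,k)$, some $A\in\mathcal A_\tau$ and some $b\in A$. Let $B^+$ be $B$ together with the least positive integer not in $B$.

* If $b\le t$, then $B^+=A$.
* If $b>t$, then $[t]\subseteq B$, and the added integer is at most $u+1\le N$.

In both cases $B^+\in\mathcal A_\tau$, so $s\le\mu(B^+)$. For a given $A'\in\mathcal A$, the sets $B$ with $B^+=A'$ are exactly the $\ell(A')$ sets $A'\setminus\{b\}$ with $b\le\ell(A')$. Hence at most $\sum_A\ell(A)\mu(A)$ random symbols occur, and
$$H(X_{[n]})\le\sum_A\ell(A)\mu(A).$$

Expand $H(X_{[n]})$ by the chain rule, with the users in any order. The lower bounds (7) on the terms already add up to $\sum_A\ell(A)\mu(A)$. So each of them is an equality. Putting the users of $J$ first gives equality in (3). ∎

**Proof of Theorem 1.** Take the single type $(t,k)$ with length $1$. By (1), $u=w$ and $N=w+k-t+1$. Use the construction just given with the explicit matrix of Lemma 6. If $w=n-k+t-1$, then $N=n$, so $\mathbb F_q$ suffices.

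A set $A\in\mathcal A$ is determined by its complement in $[N]$, which is an $r$-subset of $[N]\setminus[t]$. Hence $|\mathcal A|=\binom{N-t}{r}=\sigma$. The number of $A$ with $\ell(A)\ge j$ is $\sigma$ for $j\le t$, and $\binom{N-j}{r}$ for $t<j\le w+1$. Therefore
$$\sum_A\ell(A)=t\sigma+\sum_{j=t+1}^{w+1}\binom{N-j}{r}=t\sigma+\binom{N-t}{r+1}=\rho .$$
Both values are optimal by (3). ∎

*Superposition* means running an independent optimal scheme for each type.

**Corollary 9.** Superposition minimises the share size if and only if the numbers $u_\tau=\min(w,n-k+t-1)$, for $\tau=(t,k)\in\mathcal T$, are pairwise distinct.

*Proof.* Superposition has share size $\sum_\tau h_\tau|\mathcal A_\tau|$. This equals $\sum_A\mu(A)$ exactly when the families $\mathcal A_\tau$ are pairwise disjoint. Types with different $u$ use sets of different sizes. Types with the same $u$ both use the set $[u+1]$. ∎

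Two cases show the extremes.

* Let $w=n-1$, and let every type have $k=n$. Then $\mathcal A_{(t,n)}=\{[t]\}$ and the optimal share size is $\sum_\tau h_\tau$. This recovers the result of [8] that superposition is optimal when every message is maximally protected.
* Let $n\ge w+\kappa$, and take all types with $k\le\kappa$, each of length $1$. Every $\mathcal A_\tau$ lies in $\mathcal A_{(1,\kappa)}$, so the optimal share size is $\binom{w+\kappa-1}{\kappa-1}$. This is the cost of key predistribution for groups of size $\kappa$ alone [3]. The secrets for all other types need no additional storage.

## 6. Proof of Theorem 3

Here $u=w$ and $n\ge N+1$. Take the matrix of Lemma 7 for the single type $(t,k)$, so that $M=N$. The shares (5) do not depend on $j$, and Lemmas 4 and 5 concern one committee at a time. We may therefore choose $j\in[t]$ separately for each committee.

Let $Q=\{t+1,\dots,N+1\}$ and $T_j=[t]\setminus\{j\}$, both regarded as sets of users. Use index $j$ for each committee $T_j\cup P$ with $P\subseteq Q$ and $|P|=r+1$. These families of committees are disjoint for different $j$. Use index $t$ for all other committees.

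Fix $j$. The submatrix of $E$ with rows and columns indexed by $[t]\setminus\{j\}$ is invertible. So for each $i\in Q$ there is a unique vector
$$c_i\in(e_i+V_{T_j})\cap C_j .$$
The columns indexed by $T_j\cup Q$ form a basis of $\mathbb F^N$. Hence the $N-t+1$ vectors $c_i$ are independent, and they form a basis of $C_j$.

For $K=T_j\cup P$, the $r+1$ vectors $c_i$ with $i\in P$ form a basis of $V_K\cap C_j$. So $v_K\wedge\delta_K$ is a nonzero multiple of $\bigwedge_{i\in P}c_i$. As $P$ varies, these elements span $\bigwedge^{r+1}C_j$. By (6), $\langle\Omega\wedge\eta\rangle$ is a linear combination of secrets for every $\eta\in\bigwedge^{r+1}C_j$.

Suppose $z_B$ occurs in a share. Then $I=[N]\setminus B$ has $r+1$ elements, at most one of which lies in $[t]$. So $f_I\in\bigwedge^{r+1}C_j$ for some $j$, and $z_B=\pm\langle\Omega\wedge f_I\rangle$ is a linear combination of secrets. Conversely, by Lemma 4 every secret is a linear combination of these $z_B$.

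By Section 5 there are at most $\rho$ such $z_B$, and by (3) there are at least $\rho$. Thus the secrets, as linear forms in $\Omega$, span a space of dimension $\rho$ that contains every share symbol. Any $\rho$ secrets forming a basis of this space are mutually independent and determine all the shares. ∎

The strict inequality in Theorem 3 cannot be dropped in general. For $(t,k,w,n)=(2,3,2,4)$ there are only four secrets, while $\rho=5$.

The share sizes and randomness found here are exactly optimal relative to the length of the secrets. We do not claim that the field sizes are the smallest possible.
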